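\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathbb J}
\newcommand{\D}{\mathbb D}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Rp}{{\mathbb R_{>0}}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cont}{\mathrm C}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Mult}{\mathcal M}
\newcommand{\Hils}{\mathcal H}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Sch}{\mathcal R_{\mathcal S}}
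\newcommand{\diff}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\KET}[1]{\lvert#1\rangle\!\rangle}
\newcommand{\BRA}[1]{\langle\!\langle#1\rvert}
\newcommand{\BRAKET}[2]{\langle\!\langle#1\,\vert\,#2\rangle\!\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Isom}{Isom}

\title[Generalized fixed point algebras of the zoom action]{Classification of the generalized fixed point algebras of the zoom action on filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ewert realised the order zero pseudodifferential extension of a filtered manifold by generalized fixed point algebras of the zoom action, using one particular continuously square-integrable subspace. We classify all such subspaces and describe the resulting algebras. Her Morita equivalence and her computation of the \(\K\)-theory hold for each of them. On a compact manifold, those with a unital algebra are parametrised by topological \(\K\)-theory, and infinitely many non-isomorphic unital algebras can occur. The pseudodifferential extension is nevertheless determined by the zoom action on the whole \(\Cst\)-algebra of the tangent groupoid.
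\end{abstract}

\maketitle

\section{Introduction}

A manifold \(M\) is called filtered if it comes with subbundles
\[0=H^0\subseteq H^1\subseteq\dots\subseteq H^r=TM\]
such that the bracket of a section of \(H^i\) with a section of \(H^j\) is a section of \(H^{i+j}\). Ordinary manifolds have \(r=1\), and contact manifolds are the basic example with \(r=2\). Counting sections of \(H^i\) as operators of order \(i\) leads to a calculus for hypoelliptic operators that goes back to \cite{FS,RS}. Its principal symbols act by convolution on graded nilpotent groups \(G_x\), the fibres of the osculating groupoid \(T_HM\). Extending work of Debord and Skandalis \cite{DS}, van Erp and Yuncken \cite{vEY} derived this calculus from the zoom action of \(\Rp\) on the tangent groupoid \(\T_HM\).

Ewert \cite{Ew} gave a \(\Cst\)-algebraic version by means of the generalized fixed point algebras of Rieffel and Meyer \cite{Ri,Me}. Removing the trivial representations of the groups \(G_x\) gives ideals \(\J\subset\Cst(\T_HM)\) and \(\J_0\subset\Cst(T_HM)\). Her main theorem identifies generalized fixed point algebras of these ideals with the algebras \(\Psi\) and \(\Sigma\) in the completed order zero extension
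\begin{equation}\label{eq:psdo}
0\to\Comp(L^2M)\to\Psi\to\Sigma\to0.
\end{equation}
She shows that they are Morita equivalent to the crossed products \(\J\rtimes\Rp\) and \(\J_0\rtimes\Rp\), and deduces that \(\Sigma\) is \(\KK\)-equivalent to \(\Cont_0(S^*M)\). Cren \cite{Cr} has since strengthened the Morita equivalence to an isomorphism \(\Psi\rtimes\R\cong\J\) for compact \(M\).

A generalized fixed point algebra is built from an action together with a continuously square-integrable subspace, which we call a \emph{structure}. Meyer \cite{Me} proved that the structure is unique if the action on the primitive ideal space is proper. He also analysed representations of Abelian groups on Hilbert space, where uniqueness fails; see also \cite{BM,BE}. Neither case covers the zoom action on \(\J\). The results above concern one structure, which is made from Schwartz functions and so uses the smooth groupoid.

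In this article we remove this choice. Let \((A,B)\) be \((\J,\Psi)\) or \((\J_0,\Sigma)\). The characters of the osculating groups define a closed subset \(Z\subseteq S^*M\) and an extension
\begin{equation}\label{eq:comm}
0\to I\to B\to\Cont_0(Z)\to0.
\end{equation}
We prove that the structures on \(A\), up to invariant unitary multipliers, correspond bijectively to the countably generated Hilbert \(B\)-modules that have the same fibre dimensions as \(B\) and are trivial over \(Z\) (Theorem~\ref{thm:class}). This holds for every filtered manifold. It follows that Ewert's Morita equivalence and \(\KK\)-equivalence hold for every structure.

For compact \(M\) the answer is more explicit. The generalized fixed point algebras arise from \eqref{eq:comm} by conjugating the Busby invariant with an isometry in \(\Mult(I)/I\) (Theorem~\ref{thm:corona}). If some osculating group is not Abelian, the classes of structures with a unital algebra are parametrised by
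\[\K^0(S^*M,Z)\big/\partial H^1(Z;\Z).\]
If all are Abelian, then \(\J\) has exactly two generalized fixed point algebras up to isomorphism, and only \(\Psi\) is unital (Theorem~\ref{thm:count}). On the contact manifold \(\mathbb{CP}^2\times S^1\) there are infinitely many non-isomorphic unital ones (Theorem~\ref{thm:contact}). We do not decide for general \(M\) which inequivalent structures have abstractly isomorphic algebras.

So the construction applied to \(\J\) does depend on the choice. This changes when the trivial representations are put back. For compact \(M\), every equivariant nondegenerate homomorphism \(\Cont_0[0,\infty)\to\Cst(\T_HM)\) defines a structure, and we show that all of these are equivalent to Ewert's (Theorem~\ref{thm:gauge}). Hence \eqref{eq:psdo} is an invariant of the \(\Cst\)-dynamical system \((\Cst(\T_HM),\Rp)\).

The main new tool is an absorption theorem for equivariant modules over liminal \(\Cst\)-algebras (Proposition~\ref{prop:absorb}). We combine it with Meyer's description of structures by Hilbert modules, Cren's composition series for the symbol algebra, and Robert's stability criterion \cite{Ro}.

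Section~\ref{sec:fix} collects the results of Meyer and Ewert that we use. In Section~\ref{sec:ideal} we study Hilbert modules over \(I\). The classification is proved in Section~\ref{sec:class} and evaluated by \(\K\)-theory in Section~\ref{sec:K}. In Section~\ref{sec:gauge} we recover the pseudodifferential extension from the zoom action.

\section{Generalized fixed point algebras for filtered manifolds}\label{sec:fix}

Manifolds are second countable, without boundary and of positive dimension. For a Hilbert module \(E\) we write \(\Comp(E)\) and \(\Bound(E)\) for the compact and the adjointable operators. Its \emph{fibre} at an irreducible representation \(\pi\) is the Hilbert space \(E\otimes_\pi\Hils_\pi\).

\subsection{Structures}
Let \(\sigma\) be an action of \(\Rp\) on a \(\Cst\)-algebra \(A\). An element \(a\in A\) is \emph{square-integrable} if
\[\KET af=\int_0^\infty\sigma_\lambda(a)f(\lambda)\,\tfrac{\mathrm d\lambda}\lambda\]
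extends to an adjointable operator \(L^2(\Rp,A)\to A\). Its adjoint is \(\BRA a\), and \(\norm a_{\mathrm{si}}=\norm a+\norm{\KET a}\). We view \(A\rtimes\Rp\) as an algebra of operators on \(L^2(\Rp,A)\).

\begin{definition}[\cite{Me}]
A \emph{structure} on \(A\) is a dense subspace \(\Rel\) of square-integrable elements that is complete for \(\norm\cdot_{\mathrm{si}}\) and satisfies
\[\KET a\bigl(\Cont_c(\Rp,A)\bigr)\subseteq\Rel,\qquad\BRAKET ab\in A\rtimes\Rp\qquad\text{for }a,b\in\Rel.\]
The closure \(F(\Rel)\) of \(\KET\Rel\) is a Hilbert \(A\rtimes\Rp\)-module, and \(\Rel\) is \emph{saturated} if it is full. The \emph{generalized fixed point algebra} \(\Fix(A,\Rel)\cong\Comp(F(\Rel))\) is the closed span of the invariant multipliers \(\KET a\BRA b\) with \(a,b\in\Rel\).
\end{definition}

Two structures are \emph{equivalent} if \(\Rel'=u\Rel\) for an invariant unitary \(u\in\Mult(A)\). Then \(\Fix(A,\Rel')=u\Fix(A,\Rel)u^*\). We call \(\Rel\) \emph{unital} if \(\Fix(A,\Rel)\) is.

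\begin{theorem}[{\cite[Sections 5 and 6]{Me}}]\label{thm:meyer}
The map \(\Rel\mapsto F(\Rel)\) is a bijection onto the closed spaces \(F\) of equivariant adjointable operators \(L^2(\Rp,A)\to A\) such that \(F\cdot(A\rtimes\Rp)\subseteq F\), \(F^*F\subseteq A\rtimes\Rp\), and the ranges span a dense subspace. The inverse sends \(F\) to \(\{a:\KET a\in F\}\).

It induces a bijection from equivalence classes of structures to isomorphism classes of Hilbert \(A\rtimes\Rp\)-modules \(F\) for which \(F\otimes_{A\rtimes\Rp}L^2(\Rp,A)\) is equivariantly isomorphic to \(A\).
\end{theorem}

We will compare modules by the following standard lemma.

\begin{lemma}\label{lem:sub}
If a closed submodule \(E'\subseteq E\) satisfies \(E'\otimes_\pi\Hils_\pi=E\otimes_\pi\Hils_\pi\) for all irreducible \(\pi\), then \(E'=E\).
\end{lemma}
\begin{proof}
Otherwise the compact operators with range in \(E'\) form a proper closed right ideal of \(\Comp(E)\). By \cite[2.9.5]{Di}, some pure state vanishes on \(TT^*\) for all \(T\) in this right ideal. Its GNS space is a fibre of \(E\), and its cyclic vector is orthogonal to the fibre of \(E'\).
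\end{proof}

\subsection{The zoom action}
Let \((M,H)\) be a filtered manifold. The Lie algebra \(\mathfrak g_x\) of \(G_x\) is the fibre of \(\mathfrak t_HM=\bigoplus_iH^i/H^{i-1}\), and the dilation \(\delta_\lambda\) acts by \(\lambda^i\) on the \(i\)-th summand. The \(\Cst\)-algebra of
\[\T_HM=(T_HM\times\{0\})\cup(M\times M\times(0,\infty))\]
is a continuous field over \([0,\infty)\). Its fibre maps are \(p_t\) onto \(\Comp(L^2M)\) for \(t>0\), and \(p_0\) onto \(\Cst(T_HM)\). By continuity, the \(p_t\) with \(t>0\) are jointly faithful. The zoom action satisfies \(p_t\circ\sigma_\lambda=p_{t/\lambda}\) for \(t>0\). At \(t=0\) it is \(\sigma_\lambda f=\det(\delta_\lambda)\,f\circ\delta_\lambda\). See \cite[Sections 2, 3 and 5]{Ew}.

From now on \((D,A,B)\) denotes either of the triples
\[(\Cst(\T_HM),\J,\Psi),\qquad(\Cst(T_HM),\J_0,\Sigma).\]
Thus \(A\) is the kernel of the map \(D\to\Cont_0(M)\) given by the trivial representations. The irreducible representations of \(A\) are the non-trivial ones of the groups \(G_x\) and, for \(A=\J\), the \(p_t\) with \(t>0\). Since the \(G_x\) are simply connected and nilpotent, \(A\) is liminal and these representations have dimension \(1\) or \(\infty\).

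\begin{theorem}[{Ewert \cite[Sections 5--9]{Ew}, \cite{Ew1}}]\label{thm:ewert}
There is a saturated structure \(\Sch\) on \(A\) with \(\Fix(A,\Sch)=B\). It contains all smooth compactly supported functions that lie in \(A\). Restriction from \(\Mult(A)\) to \(B\) induces a bijection \(\widehat A/\Rp\to\widehat B\).
\end{theorem}

We call \(\Sch\) the \emph{Schwartz structure}. The algebra \(B\) is separable and of type~I.

\subsection{Characters}
Let
\[Y=\{(x,\xi)\in\mathfrak t_H^*M:\xi\text{ vanishes on }[\mathfrak g_x,\mathfrak g_x]\}.\]
This closed set is the space of characters of \(D\). Let \(A_\infty\subseteq A\) be the kernel of \(D\to\Cont_0(Y)\). Choose a metric on \(\mathfrak t_H^*M\) for which the summands are orthogonal. Its unit sphere bundle \(S\cong S^*M\) meets every non-zero dilation orbit once. Put \(Z=S\cap Y\), so that \(Y\setminus M\cong Z\times\Rp\).

The algebra \(B\) acts on \(A/A_\infty=\Cont_0(Y\setminus M)\) by invariant functions. These lie in \(\Cont_0(Z)\), because Ewert's Schwartz functions have compact support over \(M\). By Theorem~\ref{thm:ewert} and the Stone--Weierstrass theorem, \(B\to\Cont_0(Z)\) is onto. Its kernel \(I\) is the commutator ideal, and \(\widehat I\) consists of the infinite-dimensional irreducible representations of \(B\). We write \(I_\Psi\) and \(I_\Sigma\) to distinguish the two cases. Lemma~\ref{lem:sub}, applied to a right ideal of \(A_\infty\), gives
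\begin{equation}\label{eq:IA}
\overline{IA}=A_\infty.
\end{equation}

\section{The commutator ideal}\label{sec:ideal}

\subsection{Stability}
We write \(\Hils_I=\ell^2\otimes I\) for the standard Hilbert \(I\)-module. It is also a Hilbert \(B\)-module.

\begin{lemma}\label{lem:nuc}
The algebras \(\Sigma\) and \(\Psi\) have finite nuclear dimension.
\end{lemma}
\begin{proof}
For separable algebras, finite nuclear dimension passes to ideals, quotients, extensions, tensor products and Morita equivalent algebras \cite[Section 2]{WZ}. So it suffices to treat \(\J_0\rtimes\Rp\).

We reduce to a single group as in \cite{Mo,Cr}. Choose finitely many homogeneous sections that span every fibre of \(\mathfrak t_HM\). Let \(\mathfrak n\) be the free Lie algebra on generators of these degrees, modulo the terms of degree greater than \(r\), and let \(N\) be its group. There is a surjective morphism \(M\times N\to T_HM\) of bundles of graded groups. Hence \(\J_0\rtimes\Rp\) is a quotient of \(\Cont_0(M)\otimes(J_N\rtimes\Rp)\), where \(J_N\subset\Cst(N)\) is the kernel of the trivial representation.

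By \cite{Ew1}, \(J_N\rtimes\Rp\) is Morita equivalent to the algebra of order zero symbols on \(N\). By \cite{Cr}, the latter has a finite composition series with subquotients \(\Cont_0(\Lambda_i/\Rp,\Comp(\Hils_i))\), where \(\Lambda_i\) is equivariantly homeomorphic to a dilation invariant subset of \(\mathfrak n^*\setminus\{0\}\). Each \(\Lambda_i/\Rp\) embeds into a sphere and so has finite dimension.
\end{proof}

\begin{proposition}\label{prop:stable}
A countably generated Hilbert \(I\)-module \(E\) all of whose fibres are infinite-dimensional is isomorphic to \(\Hils_I\). In particular, \(I\cong\Hils_I\).
\end{proposition}
\begin{proof}
The algebra \(\Comp(E)\) is separable, of type~I and of finite nuclear dimension, and it has no finite-dimensional irreducible representation. A non-zero unital quotient would have a simple unital quotient of type~I, that is, a matrix algebra. A non-zero bounded trace would give an extreme tracial state, hence a finite factor representation of type~I. So neither exists.

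By \cite{Ro}, a \(\sigma\)-unital algebra of finite nuclear dimension without non-zero unital quotients and without non-zero bounded traces is stable. Thus \(\Comp(E)\) is stable, so that \(E\cong\ell^2\otimes E\). As \(E\) is full and countably generated, \(\ell^2\otimes E\cong\Hils_I\) by \cite[Proposition 7.4]{La}.
\end{proof}

\subsection{Fredholm operators}
The next two lemmas are known; we include the short proofs. Let \(L\) be a separable \(\Cst\)-algebra. An operator between Hilbert \(L\)-modules that is unitary modulo compact operators has an index in \(\K_0(L)\).

\begin{lemma}\label{lem:index}
Every class in \(\K_0(L)\) is the index of an operator \(T\in\Bound(\Hils_L)\) that is unitary modulo compact operators. If \(\ind T=0\), then \(T\) is a compact perturbation of a unitary.
\end{lemma}
\begin{proof}
The \(\K\)-theory of \(\Bound(\Hils_L)\) vanishes, so the index is an isomorphism on \(\K_1(\Bound(\Hils_L)/\Comp(\Hils_L))\). Since \(\Hils_L^n\cong\Hils_L\), this gives the first claim. It also shows that \(T\oplus1_{\Hils_L}\) is a compact perturbation of a unitary if \(\ind T=0\).

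Let \(V\) be a power of the shift on \(\Hils_L\) with \(\norm{V^*(T^*T-1)V}<1\). Then \(V'=TV(V^*T^*TV)^{-1/2}\) is an adjointable isometry, and \(TV-V'\) and \(T^*V'-V\) are compact. Split off the range of \(V\) in the source and the range of \(V'\) in the target. Modulo compact operators, \(T\) then has the form \(T'\oplus1_{\Hils_L}\). Hence \(T\) and \(T\oplus1_{\Hils_L}\) agree up to compact operators and unitaries of the source and target.
\end{proof}

\begin{lemma}\label{lem:isom}
Two isometries \(v,v'\) in a unital \(\Cst\)-algebra are homotopic through isometries if and only if \(v'=zv\) for a unitary \(z\) in the identity component.
\end{lemma}
\begin{proof}
It suffices to find \(z\) when \(v'\) is close to \(v\). Then \(y=v'v^*+(1-v'v'^*)(1-vv^*)\) is close to \(1\), and \(yv=v'\), \(y^*v'=v\). Take \(z=y(y^*y)^{-1/2}\).
\end{proof}

\section{Classification of the structures}\label{sec:class}

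\subsection{An absorption theorem}
For a Hilbert \(B\)-module \(E\), put \(E_A=E\otimes_BA\), with the action \(1\otimes\sigma\). An adjointable operator \(W\) between Hilbert \(B\)-modules induces an equivariant operator \(W\otimes1\), which we also denote by \(W\).

\begin{proposition}\label{prop:absorb}
Let \(E\) be a countably generated Hilbert \(B\)-module with \(EI\cong\Hils_I\). Then \((E\oplus\Hils_I)_A\) and \(E_A\) are equivariantly isomorphic.
\end{proposition}
\begin{proof}
Put \(P=(\Hils_I)_A\), so that \(P=\ell^2\otimes A_\infty\) by \eqref{eq:IA}. Since \(P\oplus P\cong P\) equivariantly, it suffices to construct an equivariant adjointable isometry \(V\colon P\to E_A\).

Let \(h\in\Comp(E_A)\) be strictly positive. Let \(0=e_0\le e_1\le\dots\) be an approximate unit of \(\Comp(\Hils_I)\), and put \(d_k=(e_k-e_{k-1})^{1/2}\). Write \(EI\) as the orthogonal sum of the ranges of isometries \(S_{k,n}\colon\Hils_I\to EI\), where \(k,n\ge1\). The operators \(S_{k,n}d_k\) are compact, so they are adjointable also as operators into \(E\). Fix \(k\) and put
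\[y_n=hS_{k,n}d_k\in\Comp(P,E_A).\]

First, \(y_n^*y_n\to0\) weakly in the Banach space \(\Comp(P)\). Indeed, let \(\rho\) be an irreducible representation of \(A\). Since \(A\) is liminal, \(h\) acts compactly on the fibre of \(E_A\) at \(\rho\). The \(S_{k,n}d_k\) give contractions with mutually orthogonal ranges in this fibre. So \(\norm{y_n\otimes_\rho1}\to0\). Thus the bounded sequence \(y_n^*y_n\) tends to zero on all pure states of the separable algebra \(\Comp(P)\). By Choquet's theorem and dominated convergence it tends to zero on all states.

Secondly, \(\norm{y_n^*y_l}\to0\) as \(n\to\infty\) for fixed \(l\). Indeed, \(P=PA_\infty\), so the compact operator \(h^2S_{k,l}d_k\) is a norm limit of finite sums of rank one operators \(\eta\mapsto\xi\langle\xi',\eta\rangle\) with \(\xi\in E_AA_\infty\). By \eqref{eq:IA}, \(E_AA_\infty\) is the closed span of the \(\zeta\otimes a\) with \(\zeta\in EI\). For these, \(d_kS_{k,n}^*\zeta\to0\).

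Pass to a subsequence with \(\sum_{n\ne l}\norm{y_n^*y_l}<4^{-k}/2\). By Mazur's theorem, this subsequence has a finite convex combination with \(\norm{\sum_n\mu_ny_n^*y_n}<4^{-k}/2\). Then \(S_k=\sum_n\mu_n^{1/2}S_{k,n}\) is an isometry, and
\[\norm{hS_kd_k}^2=\Bigl\lVert\sum_{n,l}(\mu_n\mu_l)^{1/2}y_n^*y_l\Bigr\rVert<4^{-k}.\]

The \(S_k\) have mutually orthogonal ranges. Therefore the equivariant operators \(V_n=\sum_{k\le n}S_kd_k\colon P\to E_A\) satisfy
\[(V_n-V_l)^*(V_n-V_l)=e_n-e_l\qquad\text{for }n\ge l\ge0.\]
So they converge strongly to an equivariant isometry \(V\). The sequence \(V_n^*h\) converges in norm by the estimate above. Since \(h\) has dense range, \(V_n^*\) converges strongly. Hence \(V\) is adjointable.
\end{proof}

\subsection{The classification}
By Theorem~\ref{thm:ewert}, \(X=F(\Sch)\) is an imprimitivity bimodule between \(B\) and \(A\rtimes\Rp\). To a structure \(\Rel\) we attach the Hilbert \(B\)-module
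\[E_\Rel=F(\Rel)\otimes_{A\rtimes\Rp}X^*.\]
Then \(\Fix(A,\Rel)\cong\Comp(E_\Rel)\), and the Schwartz structure gives the module \(B\). The bimodule \(X\) matches \(I\) with \(A_\infty\rtimes\Rp\), because \(X\otimes L^2(\Rp,A/A_\infty)\cong A/A_\infty\).

\begin{theorem}\label{thm:class}
Let \((M,H)\) be a filtered manifold, and let \((A,B)\) be \((\J,\Psi)\) or \((\J_0,\Sigma)\). The map \(\Rel\mapsto E_\Rel\) is a bijection from the equivalence classes of structures on \(A\) to the isomorphism classes of countably generated Hilbert \(B\)-modules \(E\) such that
\begin{enumerate}
\item\label{it:Z} \(E/EI\cong\Cont_0(Z)\);
\item\label{it:inf} the fibre of \(E\) at every infinite-dimensional irreducible representation is infinite-dimensional.
\end{enumerate}
Every structure on \(A\) is saturated, and no structure is properly contained in another.
\end{theorem}
\begin{proof}
We have \(X\otimes L^2(\Rp,A)\cong A\), compatibly with the actions of \(B\) and \(\Rp\). By Theorem~\ref{thm:meyer}, the classes of structures therefore correspond to the modules \(E\) with \(E_A\cong A\) equivariantly.

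Suppose that \(E_A\cong A\). Every irreducible representation \(\pi\) of \(B\) is the restriction of one of \(A\). Tensoring with the latter shows that the fibre of \(E\) at \(\pi\) has the same dimension as \(\pi\). This gives \ref{it:inf}. It also shows that \(E\) is full, so the structure is saturated. The module \(E/EI\) has one-dimensional fibres and hence comes from a line bundle on \(Z\). Its pull-back to \(Z\times\Rp\) is trivial, since \(E_A/E_AA_\infty\cong A/A_\infty\). This gives \ref{it:Z}.

If \(E'\subseteq E\) is a closed submodule with \(E'_A=E_A\), then \(E'\) and \(E\) have the same fibres, so \(E'=E\) by Lemma~\ref{lem:sub}. As \(A\) is separable, some countably generated \(E'\) has this property. So \(E\) is countably generated. The same argument applies to the inclusion \(E_{\Rel'}\subseteq E_\Rel\) for structures \(\Rel'\subseteq\Rel\). It gives \(F(\Rel')=F(\Rel)\), hence \(\Rel'=\Rel\).

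Conversely, let \(E\) be countably generated with \ref{it:Z} and \ref{it:inf}. Then \(EI\cong\Hils_I\cong I\) by Proposition~\ref{prop:stable}. Apply the noncommutative Tietze theorem \cite[Proposition 6.8]{La} to \(\Comp(B\oplus E)\). It lifts the unitary \(B/I\to E/EI\) to an adjointable contraction \(T\colon B\to E\). Now \((1-T^*T)^{1/2}\) maps \(B\) into \(I\), and \((1-TT^*)^{1/2}\) maps \(E\) into \(EI\). Therefore the unitary
\[\begin{pmatrix}T&-(1-TT^*)^{1/2}\\(1-T^*T)^{1/2}&T^*\end{pmatrix}\colon B\oplus E\to E\oplus B\]
maps \(B\oplus EI\) into \(E\oplus I\), and its adjoint maps \(E\oplus I\) into \(B\oplus EI\). Thus \(B\oplus\Hils_I\cong E\oplus\Hils_I\). Proposition~\ref{prop:absorb}, applied to \(E\) and to \(B\), gives equivariant isomorphisms
\[E_A\cong(E\oplus\Hils_I)_A\cong(B\oplus\Hils_I)_A\cong A.\qedhere\]
\end{proof}

\begin{corollary}
For every structure \(\Rel\) on \(A\), the algebra \(\Fix(A,\Rel)\) is Morita equivalent to \(A\rtimes\Rp\) and to \(B\). Every generalized fixed point algebra of \(\J_0\) is \(\KK\)-equivalent to \(\Cont_0(S^*M)\).
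\end{corollary}
\begin{proof}
Every structure is saturated, and \(\Sigma\) is \(\KK\)-equivalent to \(\Cont_0(S^*M)\) by \cite[Section 9.2]{Ew}.
\end{proof}

\subsection{Compact manifolds}
For the rest of the article \(M\) is compact. Let \(Q=\Mult(I)/I\), write \([m]\in Q\) for the class of a multiplier, and let \(\tau\colon\Cont(Z)\to Q\) be the Busby invariant of \eqref{eq:comm}. For \(v\) in the space \(\Isom(Q)\) of isometries, put
\[B_v=\{(m,f)\in\Mult(I)\oplus\Cont(Z):[m]=v\tau(f)v^*\}.\]
Thus \(B_1=B\). The \v Cech group \(H^1(Z;\Z)=\pi_0\,\Cont(Z,\mathrm U(1))\) acts on \(\pi_0\Isom(Q)\) by \(v\mapsto v\tau(z)\). Put \(\partial z=\ind\tau(z)\in\K_0(I)\).

\begin{theorem}\label{thm:corona}
The equivalence classes of structures on \(A\) correspond bijectively to
\[\pi_0\Isom(Q)\big/H^1(Z;\Z).\]
The class of \(v\) has the generalized fixed point algebra \(B_v\), which is unital if and only if \(v\) is unitary. The index of \(v\) identifies the set of unital classes with \(\K_0(I)/\partial H^1(Z;\Z)\).
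\end{theorem}
\begin{proof}
The space \(E_v=\{(m,f):[m]=v\tau(f)\}\) is a Hilbert module over \(B_1\) with the operations of \(\Mult(I)\oplus\Cont(Z)\). It has \(E_vI=I\), \(E_v/E_vI=\Cont(Z)\) and \(\Comp(E_v)=B_v\). So it satisfies the conditions of Theorem~\ref{thm:class}.

Conversely, let \(E\) satisfy them, and fix unitaries \(EI\cong I\) and \(E/EI\cong\Cont(Z)\). An element \(\xi\in E\) gives a function \(f_\xi\in\Cont(Z)\) and a multiplier \(m_\xi\colon I\to EI\cong I\), \(b\mapsto\xi b\). The map \(\xi\mapsto(m_\xi,f_\xi)\) is \(B\)-linear and preserves inner products. Choose \(e\in E\) with \(f_e=1\). Then \(v=[m_e]\) is an isometry, and \(E=eB+EI\) is mapped onto \(E_v\).

A unitary \(E_v\to E_{v'}\) has the form \((m,f)\mapsto(wm,zf)\), with unitaries \(w\in\Mult(I)\) and \(z\in\Cont(Z)\) such that \([w]v=v'\tau(z)\). Conversely, any such pair defines a unitary. Since \(I\) is stable, the unitary group of \(\Mult(I)\) is connected \cite{CH}. So its image in \(Q\) is the identity component of the unitary group. Now Lemma~\ref{lem:isom} gives the bijection.

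A unit of \(B_v\) must be \((1,1)\), which belongs to \(B_v\) exactly when \(vv^*=1\). The last statement follows from Lemma~\ref{lem:index}.
\end{proof}

\section{\(\K\)-theory}\label{sec:K}

\subsection{Deformation to the Abelian case}
We use the deformation from \cite[Section 9.2]{Ew}. The first claim below is an instance of the localized Connes--Thom isomorphism of Mohsen \cite{Mo}.

\begin{proposition}\label{prop:K}
The six-term sequence of \(0\to I_\Sigma\to\Sigma\to\Cont(Z)\to0\) is isomorphic to that of the pair \((S,Z)\), by an isomorphism that is the identity on \(\K^*(Z)\). If \(Z\ne S\), then \(\K_0(I_\Psi)\to\K_0(I_\Sigma)\) is bijective.
\end{proposition}
\begin{proof}
Let \(\mathcal G\) be the bundle of graded groups over \(M\times[0,1]\) with the brackets \(s[\,\cdot\,,\cdot\,]\), \(s\in[0,1]\). The restrictions of \(\Cst(\mathcal G)\) to \(s=0\) and \(s=1\) induce isomorphisms in \(\K\)-theory \cite{Ni}, \cite[Section 9.2]{Ew}. Characters give equivariant surjections
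\[\Cst(\mathcal G)\to\Cont_0(Y\times[0,1])\to\Cont(M\times[0,1]).\]
Let \(\mathcal A_\infty\subseteq\mathcal A\) be the kernels of the first map and of the composite. At \(s=0\) this pair restricts to \(\Cont_0(\mathfrak t_H^*M\setminus Y)\subseteq\Cont_0(\mathfrak t_H^*M\setminus M)\). At \(s=1\) it restricts to \((\J_0)_\infty\subseteq\J_0\). By the Five Lemma, all these restrictions induce isomorphisms in \(\K\)-theory. By Connes' Thom isomorphism \cite{Co}, so do their crossed products with \(\Rp\).

The crossed products of the two pairs are Morita equivalent to \(\Cont_0(S\setminus Z)\subseteq\Cont(S)\) and \(I_\Sigma\subseteq\Sigma\). Both equivalences induce the same one between the quotients \(\Cont_0(Y\setminus M)\rtimes\Rp\) and \(\Cont(Z)\), since a proper action has only one structure \cite[Section 9]{Me}. This proves the first claim.

For the second, we must show that the index map \(\K_1(I_\Sigma)\to\Z\) of \(0\to\Comp(L^2M)\to I_\Psi\to I_\Sigma\to0\) is onto. By Morita equivalence and the Thom isomorphism, it is up to sign the composite
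\[\K_0((\J_0)_\infty)\to\K_0(\Cst(T_HM))\to\K_1(\Cont_0(\Rp)\otimes\Comp(L^2M))=\Z.\]
Here the second arrow is the boundary map of the tangent groupoid. By \cite[Section 9.2]{Ew}, the deformation identifies it, up to sign, with the analytic index on \(\K^0(T^*M)\). So the composite is the restriction of the analytic index to \(\K^0(\mathfrak t_H^*M\setminus Y)\). If \(Z\ne S\), the open set \(\mathfrak t_H^*M\setminus Y\) contains a ball, whose Bott class has index \(\pm1\).
\end{proof}

\begin{theorem}\label{thm:count}
Let \((M,H)\) be a compact filtered manifold.
\begin{enumerate}
\item Suppose that some osculating group is not Abelian. Then, for \(\J\) and for \(\J_0\), the classes of unital structures correspond bijectively to \(\K^0(S,Z)/\partial H^1(Z;\Z)\), where \(\partial\) is the composite \(H^1(Z;\Z)\to\K^1(Z)\to\K^0(S,Z)\).
\item Suppose that all osculating groups are Abelian. Then \(\J_0\) has one class of structures. The classes for \(\J\) correspond to \((\Z/d\Z)\sqcup\{\infty\}\), where \(d\Z\) is the set of indices of the Fredholm operators in \(\Psi\), and \(d=0\) if \(\dim M\ge3\). Up to isomorphism, \(\J\) has exactly two generalized fixed point algebras, namely
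\[\Psi\qquad\text{and}\qquad(\Psi\oplus0)+\Comp(L^2M\oplus\ell^2).\]
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Theorem~\ref{thm:corona} and Proposition~\ref{prop:K}.

In the second, \(Z=S\), \(I_\Sigma=0\) and \(I_\Psi=\Comp(L^2M)\). In the Calkin algebra, the unitaries are classified up to homotopy by the index, and the other isometries form one component. This gives the set of classes. If \(\dim M\ge3\), then \(H^1(S;\Z)=H^1(M;\Z)\). So every invertible scalar symbol is homotopic to that of an invertible multiplication operator, and \(d=0\).

For unitary \(v\) we have \(B_v\cong\Psi\), since weak and strong equivalence coincide for unital essential extensions of \(\Cont(S)\) by the compact operators \cite{BDF}. An isometry with infinite-dimensional cokernel gives the second algebra, which is not unital.
\end{proof}

\subsection{A contact manifold}
The manifold \(\mathbb{CP}^2\times S^1\) is almost contact, so it has a co-oriented contact structure by \cite{BEM}.

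\begin{theorem}\label{thm:contact}
Let \(H\) be any co-oriented contact structure on \(M=\mathbb{CP}^2\times S^1\). Then \(\J\) and \(\J_0\) each have infinitely many pairwise non-isomorphic unital generalized fixed point algebras.
\end{theorem}
\begin{proof}
Give \(H\) a compatible complex structure. Let \(x\) generate \(H^2(M;\Z)\), so that \(x^2\) generates \(H^4(M;\Z)\cong\Z\). We have \(c_1(H)^2-2c_2(H)=p_1(M)=3x^2\). Since \(3\) is not a square, \(c_2(H)\ne0\).

Here \(Y=H^*\), and \(Z\) is its sphere bundle. The symbol algebra has the following description, due to Epstein and Melrose; see \cite{vE,Cr}. We have \(I_\Sigma=I_+\oplus I_-\), where \(I_\pm\) is the algebra of sections of the compact operators on a Fock bundle over \(M\). In particular, \(\K_0(I_\pm)=\K^0(M)\). The components \(\tau_\pm\) of \(\tau\) are injective and \(\Cont(M)\)-linear. Over each point they give Toeplitz extensions of \(\Cont(S^3)\), whose index maps \(\K^1(S^3)\to\Z\) are bijective.

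Let \(v\in Q\) be unitary. We attach an invariant to the abstract algebra \(\Sigma_v\). Its commutator ideal is \(I_\Sigma\). Its centre is \(\Cont(M)\). Indeed, if \((m,f)\) is central, then \(m\) is a pair of functions \(g_\pm\in\Cont(M)\), and \(\tau_\pm(f-g_\pm)=0\) gives \(f=g_+=g_-\).

The relative \(\K_0\)-group of \(\Cont(M)\subset\Cont(Z)\) is \(\K^0(H^*)\). Its elements are triples \([V_0,V_1,a]\) of two vector bundles on \(M\) and an isomorphism \(a\) between their pull-backs to \(Z\). Lifting \(a\) to a matrix over \(\Sigma_v\) gives a Fredholm operator
\[\Gamma(V_0)\otimes_{\Cont(M)}I_\Sigma\to\Gamma(V_1)\otimes_{\Cont(M)}I_\Sigma.\]
Its index defines a \(\K^0(M)\)-linear map \(\mu_v\colon\K^0(H^*)\to\K^0(M)^2\). Modulo compact operators the lift is \(v\tau(a)v^*\), so
\begin{equation}\label{eq:mu}
\mu_v[V_0,V_1,a]=\mu_1[V_0,V_1,a]+([V_1]-[V_0])\ind v.
\end{equation}
The \(\K^0(M)\)-module \(\K^0(H^*)\) is free on the Thom class \(\beta\), for which \(\ch([V_0]-[V_1])=c_2(H)\). Write \(\mu_v(\beta)=(u_+(v),u_-(v))\). By \eqref{eq:mu} and the description of the fibres, \(u_\pm(v)\) has a rank \(\varepsilon_\pm\in\{1,-1\}\) that does not depend on \(v\). So it is a unit of \(\K^0(M)\).

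For a unit \(u\) of rank \(\varepsilon\), let \(\gamma(u)\in H^4(M;\mathbb Q)\) be the degree four part of \(\log(\varepsilon\ch u)\). Then \(\gamma\) is a homomorphism that vanishes on line bundles. Put
\[\gamma_v=\gamma(u_+(v))-\gamma(u_-(v)).\]

An isomorphism \(\Sigma_v\to\Sigma_{v'}\) restricts on the centres to \(\kappa^*\) for a homeomorphism \(\kappa\) of \(M\). It preserves or exchanges \(I_+\) and \(I_-\), since their spectra are connected. The induced maps on \(\K^0(H^*)\) and \(\K_0(I_\pm)\) are \(\kappa^*\)-semilinear bijections that intertwine \(\mu_v\) and \(\mu_{v'}\). The first sends \(\beta\) to \(w\beta\) for a unit \(w\). The others send \(1\), the class of a projection of rank one, to the class of a line bundle \(L_\pm\). So, up to exchanging the signs on the right,
\[L_\pm\,\kappa^*u_\pm(v)=w\,u_\pm(v').\]
Since \(\kappa^*\) acts by \(\pm1\) on \(H^4(M;\mathbb Q)\), we get \(\gamma_{v'}=\pm\gamma_v\).

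Choose \(v_k\) with \(\ind v_k=(k,0)\) for \(k\in\Z\). By \eqref{eq:mu}, \(\gamma_{v_k}=\gamma_{v_0}-\varepsilon_+k\,c_2(H)\). Hence each isomorphism class contains at most two of the algebras \(\Sigma_{v_k}\).

For \(\J\), lift the classes \((k,0)\) to \(\K_0(I_\Psi)\) and represent them by unitaries \(\tilde v_k\) in \(\Mult(I_\Psi)/I_\Psi\). As \(\Comp(L^2M)\) is the smallest non-zero ideal of \(\Psi\), it is also the smallest non-zero ideal of the Morita equivalent algebra \(\Psi_{\tilde v_k}\). The quotient is isomorphic to \(\Sigma_{v_k}\), and the claim follows.
\end{proof}

\section{Recovering the pseudodifferential extension}\label{sec:gauge}

We now use the action on \(D\) to single out the class of the Schwartz structure. Note that \(A\) is the common kernel of the invariant characters of \(D\), so it is determined by this action.

\subsection{Gauges}
Let \(\Rp\) act on \(\Cont_0[0,\infty)\) by \((\lambda\cdot g)(y)=g(y/\lambda)\).

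\begin{definition}
A \emph{gauge} is an equivariant \(^*\)-homomorphism \(\varphi\colon\Cont_0[0,\infty)\to D\) such that \(\varphi(\Cont_0[0,\infty))D\) is dense in \(D\).
\end{definition}

\begin{lemma}\label{lem:nondeg}
A gauge restricts to a nondegenerate homomorphism \(\Cont_0(\Rp)\to A\).
\end{lemma}
\begin{proof}
The action on \(D/A=\Cont(M)\) is trivial, and the only invariant character of \(\Cont_0[0,\infty)\) is evaluation at \(0\). So \(\varphi(\Cont_0(\Rp))\subseteq A\).

Let \(\rho\) be an irreducible representation of \(A\), extended to \(D\). Then \(\norm{\rho(\sigma_\lambda f)}\to0\) as \(\lambda\to0\), for all \(f\in D\). This is clear for \(\rho=p_t\). For a representation of \(G_x\), take a homogeneous \(X\in\mathfrak g_x\) of the largest degree \(j\) with \(\mathrm d\rho(X)\ne0\). By Schur's lemma \(\mathrm d\rho(X)\) is a scalar. Integration by parts then gives \(\norm{\rho(\sigma_\lambda f)}=O(\lambda^j)\) for \(f\in\Cont_c^\infty(G_x)\).

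A vector \(\xi\) annihilated by \(\rho(\varphi(\Cont_0(\Rp)))\) satisfies \(\rho(\sigma_\lambda\varphi(g))\xi=g(0)\xi\) for all \(g\) and \(\lambda\). So \(\xi=0\). Now Lemma~\ref{lem:sub} shows that \(\varphi(\Cont_0(\Rp))A\) is dense in \(A\).
\end{proof}

Such a homomorphism defines a structure in a standard way, whose algebra is the one of Landstad duality \cite{Lan,KQR}. We recall the construction. The functions \(g\in\Cont_0(\Rp)\cap L^2(\Rp,\frac{\mathrm dy}y)\) are square-integrable, with \(\norm g_{\mathrm{si}}=\norm g_\infty+\norm g_2\). Their inner products \(\BRAKET g{g'}\) are rank one operators in \(\Cont_0(\Rp)\rtimes\Rp\cong\Comp(L^2\Rp)\). Fix \(c\in\Cont_c(\Rp)\) with \(\norm c_2=1\). Then \(\KET{\varphi(c)}\BRA{\varphi(c)}=1\), so
\[q_\varphi=\BRAKET{\varphi(c)}{\varphi(c)}=(\varphi\rtimes\Rp)\BRAKET cc\in A\rtimes\Rp\]
is a projection. By Theorem~\ref{thm:meyer} there is a structure \(\Rel_\varphi\) with
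\begin{equation}\label{eq:Fphi}
F(\Rel_\varphi)=\KET{\varphi(c)}(A\rtimes\Rp)\cong q_\varphi(A\rtimes\Rp).
\end{equation}
It contains \(\varphi(g)a\) for all \(g\) as above and \(a\in A\), and it is generated by these elements.

Let \(U_s\in\Mult(A)\) be the image of the function \(y\mapsto y^{is}\), for \(s\in\R\). Then
\begin{equation}\label{eq:landstad}
\Fix(A,\Rel_\varphi)=\{T\in\Mult(A)^\Rp:s\mapsto U_sTU_s^*\text{ is norm continuous}\}.
\end{equation}
One inclusion holds because \(s\mapsto U_s\varphi(g)a\) is continuous for \(\norm\cdot_{\mathrm{si}}\). For the other, let \(\hat g\) be the unitary Mellin transform of \(g\in\Cont_c^\infty(\Rp)\). Plancherel's formula gives
\[\KET{\varphi(g)T}\BRA{\varphi(g)}=\int_\R\lvert\hat g(s)\rvert^2U_sTU_s^*\diff s,\]
and we let \(\lvert\hat g\rvert^2\) run through an approximate identity.

\subsection{The gauge of a Rockland operator}
The functional calculus of a Rockland operator on the tangent groupoid also underlies the isomorphism in \cite{Cr}; compare \cite{AMY}. We give a direct proof of what we need.

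\begin{proposition}\label{prop:rockland}
There is a gauge \(\varphi\) with \(\Rel_\varphi=\Sch\).
\end{proposition}
\begin{proof}
First let \(D=\Cst(\T_HM)\), and put \(D_c=\Cont_c^\infty(\T_HM)\). Choose finitely many vector fields \(X_j\in\Gamma^\infty(H^{n_j})\), \(1\le n_j\le r\), such that those with \(n_j=i\) span \(H^i\). Put
\[Y_j=\mathrm i\bigl(X_j+\tfrac12\operatorname{div}X_j\bigr),\qquad m=2\cdot r!,\qquad\Delta=1+\sum_jY_j^{m/n_j}.\]
The \(t^{n_j}X_j\) extend to sections that span the Lie algebroid of \(\T_HM\) \cite{vEY1}. So \(\Y_j=t^{n_j}Y_j\) and \(\D=t^m\Delta\) extend to symmetric invariant differential operators on \(\T_HM\), acting on \(D_c\) from the left, and \(\D\ge0\). At \(t=0\), \(\D\) restricts to a positive Rockland operator \(\Delta_x\) on each \(G_x\), because the classes of the \(X_j\) span \(\mathfrak g_x\).

The operator \(\Delta\) is hypoelliptic \cite{DH}, and so is \(1+t^m\Delta\) for \(t>0\). Being positive, the latter maps \(\Cont^\infty(M)\) onto a dense subspace of \(L^2M\). In a unitary representation of \(G_x\), the operator \(\Delta_x\) is positive and essentially self-adjoint on the smooth vectors \cite[Section 4.1]{FR}. By Lemma~\ref{lem:sub}, \((1+\D)D_c\) is therefore dense in \(D\). Hence \((1+\D)^{-1}\) extends to a multiplier \(0\le h\le1\) of \(D\) with dense range, and \(p_t(h)=(1+t^m\Delta)^{-1}\) for \(t>0\).

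We claim that \(h\in D\). The inequality \(y^2\le1+y^{m/n_j}\), applied in the representations \(p_t\), gives \(\norm{\Y_jf}\le\sqrt2\,\norm{(1+\D)f}\) for \(f\in D_c\). So \(\Y_jh\) is bounded. For \(f\in D_c\) we have \(f\Y_jh=(\Y_jf^*)^*h\in D\), hence \(f\Y_jh\in D\) for all \(f\in D\). Now use the ordinary pseudodifferential calculus of the Lie groupoid \(\T_HM\), in which compactly supported operators of negative order belong to \(D\) \cite{Va}. The principal symbols of the \(\Y_j\) have no common zero outside the zero section. So for \(\chi\in\Cont_c^\infty[0,\infty)\) we can write
\[\chi(t)=P_0+\sum_jP_j\Y_j\]
with compactly supported \(P_0,P_j\) of order \(-1\). Thus \(\chi(t)h\in D\). Since \(\norm{p_t(h)}\le(1+t^m)^{-1}\), the claim follows.

Define \(\varphi(g)=g\bigl((h^{-1}-1)^{1/m}\bigr)\) by functional calculus of \(h\). Then \(p_t(\varphi(g))=g(t\Delta^{1/m})\) for \(t>0\), so \(\varphi\) is equivariant. It is a gauge because \(h\in D\) has dense range.

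Let \(g(y)=y^{m/2}/(1+y^m)\), so that \(\varphi(g)^2=h(1-h)\). For \(f\in D_c\) we have
\[\D f=\varphi(g)\cdot\varphi(g)(1+\D)^2f\in\varphi(g)A\subseteq\Rel_\varphi.\]
Also \(\D f\in D_c\cap A\subseteq\Sch\). The closure of \(\D D_c=(1-h)(1+\D)D_c\) contains \((1-h)D\supseteq\varphi(\Cont_c(\Rp))A\), so it equals \(A\) by Lemma~\ref{lem:nondeg}. Thus \(\Rel_\varphi\cap\Sch\) is dense, and hence is a structure. By the last statement of Theorem~\ref{thm:class}, it equals both \(\Rel_\varphi\) and \(\Sch\).

For \(\Cst(T_HM)\), take the gauge \(p_0\circ\varphi\) and apply the last paragraph to \(p_0(\D D_c)\).
\end{proof}

\subsection{Independence of the gauge}
We compare two gauges by means of the Wiener--Hopf extension, which Rieffel used in his proof of Connes' Thom isomorphism \cite{Ri1}.

\begin{theorem}\label{thm:gauge}
Let \((M,H)\) be a compact filtered manifold. For every gauge \(\varphi\), the structure \(\Rel_\varphi\) is equivalent to the Schwartz structure. In particular, there is an invariant unitary \(u\in\Mult(A)\) with
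\[\{T\in\Mult(A)^\Rp:s\mapsto U_sTU_s^*\text{ is norm continuous}\}=uBu^*.\]
\end{theorem}
\begin{proof}
Let \(\varphi_0,\varphi_1\) be gauges and \(q_i=q_{\varphi_i}\). By Proposition~\ref{prop:rockland}, Theorem~\ref{thm:meyer}, \eqref{eq:Fphi} and \eqref{eq:landstad}, it suffices to show that \(q_0\) and \(q_1\) are Murray--von Neumann equivalent in \(A\rtimes\Rp\).

In the extension
\[0\to\Comp(L^2\Rp)\to\Cont_0[0,\infty)\rtimes\Rp\to\Cont_0(\R)\to0\]
the middle algebra has vanishing \(\K\)-theory \cite{Co}, so the index map is bijective. Hence its unitization contains an element that is unitary modulo the compact operators and has index \(-1\). After a compact perturbation we obtain an isometry \(w\) with \(1-ww^*=\BRAKET cc\). Its images under the two gauges are isometries \(w_i\in(D\rtimes\Rp)^+\) with \(1-w_iw_i^*=q_i\).

Put \(L=A_\infty\rtimes\Rp\). In the quotient \(D/A_\infty=\Cont_0(Y)\), the gauge \(\varphi_i\) is composition with a proper continuous function \(\ell_i\colon Y\to[0,\infty)\), homogeneous of degree one for the dilations. The functions \((1-s)\ell_0+s\ell_1\) form a proper homotopy of such functions. So the images of \(w_0\) and \(w_1\) in \((D\rtimes\Rp)^+/L\) are homotopic through isometries. By Lemma~\ref{lem:isom}, they differ by a unitary in the identity component, which lifts to a unitary \(z\in(D\rtimes\Rp)^+\). Replace \(w_0\) by \(zw_0\) and \(q_0\) by \(zq_0z^*\). This does not change the equivalence class of \(q_0\), since \(zq_0\in A\rtimes\Rp\). We may thus assume that \(w_0-w_1\in L\), and then \(q_0-q_1\in L\).

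Now \(w_1w_0^*+q_1q_0\in1+L\), so this operator on the Hilbert module \(L\) has index zero. It is the direct sum of the unitary \(w_1w_0^*\colon(1-q_0)L\to(1-q_1)L\) and of
\[q_1q_0\colon q_0L\to q_1L.\]
Hence \(q_1q_0\) is unitary modulo compact operators and has index zero in \(\K_0(L)\).

Under the Morita equivalence \(X\), the module \(q_iL\) corresponds to \(E_{\Rel_{\varphi_i}}I\). The latter is isomorphic to \(\Hils_I\) by Theorem~\ref{thm:class} and Proposition~\ref{prop:stable}. So \(q_iL\cong\Hils_L\) by \cite[Proposition 7.4]{La}. By Lemma~\ref{lem:index} there is \(k\in q_1Lq_0\) such that \(e=q_1q_0+k\) is a unitary \(q_0L\to q_1L\). The elements \(e^*e-q_0\) and \(ee^*-q_1\) lie in \(L\) and annihilate \(L\). Therefore \(e^*e=q_0\) and \(ee^*=q_1\).
\end{proof}

\begin{corollary}
Let \((M,H)\) and \((M',H')\) be compact filtered manifolds. An isomorphism \(\theta\colon\Cst(\T_HM)\to\Cst(\T_{H'}M')\) that intertwines the zoom actions maps \(\Psi\) onto \(u\Psi'u^*\) for an invariant unitary \(u\in\Mult(\J')\). In particular, the two pseudodifferential extensions are isomorphic. Likewise, \(\Cst(T_HM)\) with its dilation action determines \(\Sigma\).
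\end{corollary}
\begin{proof}
The isomorphism maps \(\J\) onto \(\J'\) and gauges to gauges. So its extension to multipliers matches the corresponding algebras \eqref{eq:landstad}. Apply Proposition~\ref{prop:rockland} on \(M\) and Theorem~\ref{thm:gauge} on \(M'\). The resulting isomorphism \(\Psi\cong\Psi'\) preserves the compact operators, since they form the smallest non-zero ideal. The argument for \(\Sigma\) is the same.
\end{proof}

\end{document}
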